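# A short proof of the diffusive–superdiffusive crossover for weakly harmonic oscillators with exchange noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardin, Gonçalves and Jara found the scaling limit of the energy correlations in a harmonic chain with exchange noise and coupling $\gamma n^{-b}$. It is $3/2$-stable for $b<1/3$, Gaussian for $b>1/3$, and a convolution of the two for $b=1/3$. We give an elementary proof for all $b\ge0$. At a fixed wave number, the two-point correlations solve a tridiagonal system on a half-line. One geometric sum reduces this system to a scalar equation. The argument also gives an explicit error bound, uniform in time.

## 1. The model and the results

### The model

For $j\in\mathbb Z$, let $\sigma_j$ be the transposition of $j$ and $j+1$. Let $N^j$ be independent Poisson processes of rate one. For a coupling $\kappa>0$, the chain $(\eta_t(x))_{x\in\mathbb Z}$ evolves by

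$$
d\eta_t(x)=\kappa\,[\eta_t(x+1)-\eta_t(x-1)]\,dt+\sum_j[\eta_{t-}(\sigma_jx)-\eta_{t-}(x)]\,dN^j_t. \tag{1}
$$

The initial values are independent centred Gaussians of variance $1/\beta$, independent of the clocks. The process is well defined and stationary; see [1] and [3, §2.1]. These are the only facts about the model that we take from the literature.

The *energy correlation function* is

$$
S_t(x)=\tfrac{\beta^2}{2}\,\mathbb E\big[(\eta_0(0)^2-\tfrac1\beta)(\eta_t(x)^2-\tfrac1\beta)\big].
$$

Since (1) is linear, $S_t$ does not depend on $\beta$, and we take $\beta=1$.

### The crossover theorem

For $\gamma>0$ and $b\ge0$, let

$$
\mathbb L_{\gamma,b}=\mathbf 1_{b\ge1/3}\,\Delta-\mathbf 1_{b\le1/3}\,\frac{\gamma^{3/2}}{\sqrt2}\big\{(-\Delta)^{3/4}-\nabla(-\Delta)^{1/4}\big\}.
$$

Then $\mathbb L_{\gamma,b}\,e^{ikx}=-\psi(k)e^{ikx}$, where

$$
\psi(k)=\mathbf 1_{b\ge1/3}\,k^2+\mathbf 1_{b\le1/3}\,|\gamma k|^{3/2}e^{-i\pi\operatorname{sgn}(k)/4}.
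$$

Let $P_t$ be the density at time $t$ of the Lévy process generated by $\mathbb L_{\gamma,b}$, with $P_0=\delta_0$. Thus $\int e^{ikx}P_t(x)\,dx=e^{-t\psi(k)}$. It is the fundamental solution of $\partial_tu=\mathbb L_{\gamma,b}u$, with the convention $u(t,y)=\int P_t(x-y)u(0,x)\,dx$.

**Theorem 1** (Bernardin–Gonçalves–Jara [3, Theorem 2.3]). *Let $\gamma>0$, $b\ge0$, $\kappa=\gamma n^{-b}$ and $a=\min\{\frac32(1+b),\,2\}$. For all $t\ge0$ and $f,g\in C_c^\infty(\mathbb R)$,*

$$
\lim_{n\to\infty}\frac1n\sum_{x,y\in\mathbb Z}f\big(\tfrac xn\big)g\big(\tfrac yn\big)S_{tn^a}(x-y)=\iint f(x)g(y)P_t(x-y)\,dx\,dy. \tag{2}
$$

We have corrected two misprints in the arXiv statement, which has $\frac32(1-b)$ for $\frac32(1+b)$ and $\sqrt\gamma$ for $\gamma^{3/2}$. The correct time exponent is the one used in Lemmas 3.1 and 3.2 of [3]. The correct power of the coupling appears in the effective equation in its introduction. Both values are forced by the computation in Section 3.

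### Previous proofs

The case $b=0$, $\gamma=1$ was proved in [2]. There the energy field is corrected by a quadratic field whose kernel solves a Poisson equation on $\mathbb Z^2$. This leaves a remainder next to the diagonal, which needs a further dynamical argument. The proof ends with a compactness argument in Sobolev spaces.

The general case was proved in [3]. For $b<1$, that proof uses three successive Poisson equations and estimates six families of integrals by residues. Larger $b$ is handled separately, partly by an $H_{-1}$ argument from [4]. The compactness argument of [2] is again needed.

Gonçalves and Hayashi [5] later obtained the same limiting behaviour for anharmonic chains at high temperature. For the related chain with momentum exchange, Jara, Komorowski and Olla [6] proved fractional diffusion using the Laplace–Fourier transform of the Wigner function. Formal derivations for open chains, by elimination of fast covariances, appear in [7, 8]. I know of no earlier short proof of Theorem 1, even for $b=0$.

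### What is new

We deduce Theorem 1 from the following estimate. The estimate and its proof are, to my knowledge, new. Write $\widehat S_t(\theta)=\sum_xe^{i\theta x}S_t(x)$. All square roots are principal.

**Theorem 2.** *For $\kappa>0$ and $0<\theta\le\pi$, put*

$$
q=\sqrt{(1+\kappa^2)\sin^2\tfrac\theta2+i\kappa\sin\theta},\qquad 
\lambda=4\sin^2\tfrac\theta2\,\Big(1+\frac{\kappa^2}{q}\Big).
$$

*For every $t\ge0$, we have $S_t\in\ell^1(\mathbb Z)$, $|\widehat S_t(\theta)|\le1$, and*

$$
\big|\widehat S_t(\theta)-e^{-\lambda t}\big|\le4(\kappa\theta)^{1/4}. \tag{3}
$$

Three ideas are borrowed. The closed equation for two-point correlations is noted in [2, §3]. The idea of adding a small off-diagonal corrector to the energy is also from [2]. The Fourier transform in the midpoint of two sites is standard for Wigner functions, as in [6].

The simplification comes from keeping the distance between the two sites as a lattice variable. The special behaviour of the noise next to the diagonal then becomes a boundary condition for a recurrence with constant coefficients. A geometric sequence gives an *exact* corrector, so the remainder that occupies most of [3] never appears. No compactness argument, contour integral or Laplace inversion is needed.

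## 2. Proof of Theorem 2

### Step 1. The closed equation

Set

$$
C_t(x,y)=\tfrac12\,\mathbb E\big[(\eta_0(0)^2-1)\,\eta_t(x)\eta_t(y)\big].
$$

This function is symmetric, $C_t(x,x)=S_t(x)$, and $C_0=\mathbf 1_{\{(0,0)\}}$. Stationarity and Cauchy–Schwarz give $|C_t(x,y)|\le2$.

For $F:\mathbb Z^2\to\mathbb C$, define

$$
\begin{aligned}
GF(x,y)={}&\kappa\,[F(x+1,y)-F(x-1,y)+F(x,y+1)-F(x,y-1)]\\
&+\sum_j[F(\sigma_jx,\sigma_jy)-F(x,y)].
\end{aligned} \tag{4}
$$

At most four values of $j$ contribute. By (1) and the product rule,

$$
\eta_t(x)\eta_t(y)-\eta_0(x)\eta_0(y)-\int_0^tG(\eta_\tau\otimes\eta_\tau)(x,y)\,d\tau
$$

is a finite sum of integrals against the compensated clocks $N^j_\tau-\tau$. The integrands are square integrable by stationarity, so this is an $L^2$ martingale. Multiplying by $\frac12(\eta_0(0)^2-1)$ and taking expectations gives, entry by entry,

$$
C_t=C_0+\int_0^tGC_\tau\,d\tau.
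$$

The matrix $G$ has bounded entries and finite range, so it is bounded on both $\ell^\infty(\mathbb Z^2)$ and $\ell^1(\mathbb Z^2)$. Iterating the last equation in $\ell^\infty$ gives $C_t=e^{tG}C_0$. Since $C_0\in\ell^1$, the map $t\mapsto C_t$ is smooth with values in $\ell^1(\mathbb Z^2)$. This shows that $S_t\in\ell^1(\mathbb Z)$ and justifies all termwise differentiations below.

### Step 2. A tridiagonal system

Fix $\theta\in(0,\pi]$ and write

$$
s=\sin\tfrac\theta2,\qquad m=2\kappa s,\qquad w=\cos\tfrac\theta2-i\kappa s.
$$

For $r\in\mathbb Z$, let

$$
c_r(t)=\sum_xe^{i\theta(x+r/2)}\,C_t(x,x+r).
$$

Then $c_0(t)=\widehat S_t(\theta)$, $c_{-r}=c_r$, and $c_r(0)=\mathbf 1_{r=0}$. Shifting the summation variable gives

$$
\sum_xe^{i\theta(x+r/2)}\,C_t(x+j,\,x+r+l)=e^{-i\theta(j+l)/2}\,c_{r+l-j}(t).
$$

By this rule, the first line of (4) contributes $-im(c_{r-1}+c_{r+1})$ to $\dot c_r$. The exchanges act on the pair $(x,x+r)$ as follows.

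- If $r=0$, both points move together by $\pm1$. The contribution is $(2\cos\theta-2)c_0=-4s^2c_0$.
- If $r=1$, either point moves outwards, or the two are swapped. The swap has no effect because $C_t$ is symmetric. The contribution is $2\cos\frac\theta2\;c_2-2c_1$.
- If $r\ge2$, either point moves by $\pm1$. The contribution is $2\cos\frac\theta2\,(c_{r-1}+c_{r+1})-4c_r$.

Since $2w=2\cos\frac\theta2-im$, we obtain

$$
\begin{aligned}
\dot c_0&=-4s^2c_0-2im\,c_1,\\
\dot c_1&=-im\,c_0-2c_1+2w\,c_2,\\
\dot c_r&=2w\,c_{r-1}-4c_r+2w\,c_{r+1}\qquad(r\ge2).
\end{aligned} \tag{5}
$$

This system is dissipative. Indeed, let $E=\frac12|c_0|^2+\sum_{r\ge1}|c_r|^2$. Then $\dot E$ is the real part of $\bar c_0\dot c_0+2\sum_{r\ge1}\bar c_r\dot c_r$. The terms containing $m$, including those inside $w$, add up to

$$
-2im\sum_{r\ge0}(\bar c_rc_{r+1}+\bar c_{r+1}c_r),
$$

which is purely imaginary. The other terms give

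$$
\dot E=-4s^2|c_0|^2-4\sum_{r\ge1}\Big(|c_r|^2+|c_{r+1}|^2-2\cos\tfrac\theta2\,\operatorname{Re}(\bar c_rc_{r+1})\Big)\le0.
$$

Since $E(0)=\frac12$, at all times

$$
|c_0|\le1,\qquad\sum_{r\ge1}|c_r|^2\le\tfrac12. \tag{6}
$$

In particular, $|\widehat S_t(\theta)|\le1$.

### Step 3. The exact corrector

In the present notation, $q^2=1-w^2$ and $\lambda=4s^2+m^2/q$. The real part of $q^2$ is $(1+\kappa^2)s^2\ge m\sin\frac\theta2$, and its imaginary part is $m\cos\frac\theta2$. Hence

$$
|q|^2\ge m,\qquad|\arg q|\le\tfrac\pi4,\qquad|\arg\lambda|\le\tfrac\pi4. \tag{7}
$$

Put $z=w/(1+q)$. Since $w^2=(1-q)(1+q)$,

$$
wz=1-q,\qquad w-2z+wz^2=0,\qquad z^2=\frac{1-q}{1+q}.
$$

The last identity and (7) give

$$
1-|z|^4=\frac{4\operatorname{Re}q}{|1+q|^2}\ge\frac{2|q|}{(1+|q|)^2}>0. \tag{8}
$$

So $|z|<1$, and we may define

$$
R(t)=\sum_{r\ge1}z^{r-1}c_r(t).
$$

Differentiate using (5). For $r\ge2$, the coefficient of $c_r$ in $\dot R$ is $2z^{r-2}(w-2z+wz^2)=0$. The coefficient of $c_1$ is $-2+2wz=-2q$. Thus

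$$
\dot R=-im\,c_0-2q\,c_1.
$$

Now eliminate $c_1$ between this equation and the first line of (5). With $\varepsilon=(im/q)R$, the result is the exact identity

$$
\frac d{dt}(c_0-\varepsilon)=-\lambda c_0. \tag{9}
$$

### Step 4. The corrector is small

If $m>1$, then (3) is trivial: its left side is at most $2$, and $\kappa\theta\ge m$. So assume $m\le1$.

By Cauchy–Schwarz, (6) and (8),

$$
|R|^2\le\frac1{2(1-|z|^2)}\le\frac1{1-|z|^4}\le\frac{(1+|q|)^2}{2|q|}.
$$

Since $|q|\ge m^{1/2}$, it follows that at all times

$$
|\varepsilon|\le\frac m{\sqrt2}\big(|q|^{-3/2}+|q|^{-1/2}\big)\le\frac{m^{1/4}+m^{3/4}}{\sqrt2}\le\sqrt2\,m^{1/4}.
$$

By (9), the function $u=c_0-\varepsilon$ satisfies $\dot u=-\lambda u-\lambda\varepsilon$ and $u(0)=1$. Solving this scalar equation gives

$$
c_0(t)-e^{-\lambda t}=\varepsilon(t)-\lambda\int_0^te^{-\lambda(t-\tau)}\varepsilon(\tau)\,d\tau.
$$

By (7), $|\lambda|/\operatorname{Re}\lambda\le\sqrt2$. Therefore

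$$
|c_0(t)-e^{-\lambda t}|\le(1+\sqrt2)\sqrt2\,m^{1/4}\le4(\kappa\theta)^{1/4}.
$$

This proves Theorem 2. $\square$

## 3. Proof of Theorem 1

**Convergence of each Fourier mode.** Fix $k>0$ and take $n\ge k/\pi$. Apply Theorem 2 with $\theta=k/n$ and $\kappa=\gamma n^{-b}$. Write $q^2=\kappa\theta\,\zeta_n$, where

$$
\zeta_n=i\,\frac{\sin\theta}\theta+\frac{(1+\kappa^2)\sin^2(\theta/2)}{\kappa\theta}.
$$

The definition of $\lambda$ becomes

$$
n^a\lambda=\Big(\frac{\sin(\theta/2)}{\theta/2}\Big)^2\Big[n^{a-2}k^2+n^{a-\frac32(1+b)}(\gamma k)^{3/2}\zeta_n^{-1/2}\Big].
$$

The prefactor tends to $1$, and $n^{a-2}\to\mathbf 1_{b\ge1/3}$. For the second term in the brackets:

- If $b\le1/3$, the exponent of $n$ is zero. Also $\operatorname{Re}\zeta_n=O(n^{b-1})$, so $\zeta_n\to i$. The term tends to $(\gamma k)^{3/2}e^{-i\pi/4}$.
- If $b>1/3$, the exponent of $n$ is negative, and $|\zeta_n|\ge(\sin\theta)/\theta\to1$. The term tends to $0$.

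Thus $n^a\lambda\to\psi(k)$. The right side of (3) equals $4(\gamma k)^{1/4}n^{-(1+b)/4}$ at every time, so

$$
\widehat S_{tn^a}(k/n)\longrightarrow e^{-t\psi(k)}. \tag{10}
$$

Since $S$ is real and $\psi(-k)=\overline{\psi(k)}$, this also holds for $k<0$.

**Test functions.** Put $\hat f_n(k)=\frac1n\sum_xf(x/n)e^{ikx/n}$, and define $\hat g_n$ in the same way. Fourier inversion on $\mathbb Z$ gives

$$
\frac1n\sum_{x,y}f\big(\tfrac xn\big)g\big(\tfrac yn\big)S_{tn^a}(x-y)=\frac1{2\pi}\int_{-\pi n}^{\pi n}\widehat S_{tn^a}(k/n)\,\hat f_n(-k)\,\hat g_n(k)\,dk. \tag{11}
$$

The Riemann sums $\hat f_n(k)$ are uniformly bounded and converge to $\hat f(k)=\int f(x)e^{ikx}dx$. Summation by parts gives

$$
n\,|1-e^{ik/n}|\,|\hat f_n(k)|\le\|f'\|_{L^1}.
$$

For $|k|\le\pi n$ we have $n|1-e^{ik/n}|\ge2|k|/\pi$. Hence $|\hat f_n(k)|\le K_f/(1+|k|)$ on this range, with $K_f$ independent of $n$. The same holds for $g$.

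Since $|\widehat S|\le1$, the integrand in (11) is bounded by $K_fK_g(1+|k|)^{-2}$. By (10) and dominated convergence, (11) tends to

$$
\frac1{2\pi}\int_{\mathbb R}e^{-t\psi(k)}\hat f(-k)\hat g(k)\,dk=\iint f(x)g(y)P_t(x-y)\,dx\,dy.
$$

This is (2). $\square$

## References

Theorem and section numbers in [2] and [3] refer to the arXiv versions.

[1] C. Bernardin and G. Stoltz, *Anomalous diffusion for a class of systems with two conserved quantities*, Nonlinearity 25 (2012), 1099–1133.

[2] C. Bernardin, P. Gonçalves and M. Jara, *3/4-fractional superdiffusion in a system of harmonic oscillators perturbed by a conservative noise*, Arch. Ration. Mech. Anal. 220 (2016), 505–542. arXiv:1402.1562.

[3] C. Bernardin, P. Gonçalves and M. Jara, *Weakly harmonic oscillators perturbed by a conservative noise*, Ann. Appl. Probab. 28 (2018), 1315–1355. arXiv:1611.02849.

[4] C. Bernardin and P. Gonçalves, *Anomalous fluctuations for a perturbed Hamiltonian system with exponential interactions*, Comm. Math. Phys. 325 (2014), 291–332.

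[5] P. Gonçalves and K. Hayashi, *Derivation of anomalous behavior from interacting oscillators in the high-temperature regime*, arXiv:2301.09898.

[6] M. Jara, T. Komorowski and S. Olla, *Superdiffusion of energy in a chain of harmonic oscillators with noise*, Comm. Math. Phys. 339 (2015), 407–453. arXiv:1402.2988.

[7] S. Lepri, C. Mejía-Monasterio and A. Politi, *Nonequilibrium dynamics of a stochastic model of anomalous heat transport*, arXiv:0911.1669.

[8] Priyanka, A. Kundu, A. Dhar and A. Kundu, *Anomalous heat equation in a system connected to thermal reservoirs*, arXiv:1803.06857.
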